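# Free Seifert surfaces are stably canonical

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Seifert surface can be stabilized to one built by Seifert's algorithm if and only if its exterior is a handlebody. The number of stabilizations needed can be exponential in the canonical genus of the knot, and every knot has infinitely many stable classes of free Seifert surfaces. This settles the stabilization questions posed by Brittenham. We also prove that the canonical genus is computable.

## §0 Introduction

Every knot $K$ in $S^3$ bounds connected orientable surfaces, its Seifert surfaces. Such a surface is *canonical* if it is isotopic to one produced by Seifert's algorithm [Se] from some diagram of $K$. It is *free* if its exterior is a handlebody. Canonical surfaces are free, so the least genera of arbitrary, free and canonical Seifert surfaces satisfy $g(K)\le g_f(K)\le g_c(K)$.

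The two conditions are far from equivalent. Kobayashi and Kobayashi [KK] showed that $g_c-g_f$ is unbounded. Brittenham proved that $g_c$ bounds hyperbolic volume [Br2], and then built hyperbolic knots with $g_f=1$ and arbitrarily large volume [Br1].

Both conditions are preserved by *stabilization*, the addition of trivial handles to the surface. At the end of [Br1], Brittenham asked whether stabilization erases the difference between them. His questions were these.

1. Does every free Seifert surface have a canonical stabilization?
2. Is it enough to stabilize until the genus reaches $g_c(K)$?
3. Do any two free Seifert surfaces for $K$ have a common stabilization, perhaps even one whose genus exceeds the larger of theirs by only one?

We answer all three. Our main result identifies, up to stabilization, exactly which surfaces Seifert's algorithm can build.

**Theorem 1.** *A Seifert surface has a canonical stabilization if and only if it is free.*

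This gives a description of the free genus in terms of diagrams.

**Corollary.** *The free genus of $K$ is the least genus of a surface obtained by removing trivial handles from a canonical surface for $K$.*

The second question has a negative answer, by an exponential margin, even in genus one.

**Theorem 2.** *For $N\ge1$ there are knots $K_N$ with $g_c(K_N)\le 12N+O(1)$, and incompressible free genus one Seifert surfaces $F_N$ for $K_N$, such that every canonical stabilization of $F_N$ has genus greater than $5^N/24$.*

The third has a negative answer for every knot, including the unknot.

**Theorem 3.** *Every knot $K$ has infinitely many free Seifert surfaces of genus $g_f(K)+2$, no two of which have a common stabilization.*

The canonical genus is a minimum over infinitely many diagrams. It has been determined in special cases, usually by matching a diagram against the genus or against a bound from the HOMFLY polynomial (see [BJ]). Our last result applies to all knots.

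**Theorem 4.** *There is an algorithm which computes the canonical genus of a knot.*

The idea behind Theorem 1 is to find a canonical surface inside a product neighborhood of the given free surface, as a Heegaard surface for that product. Lower bounds for $g_c(K)$ cannot prove Theorem 2, so we introduce an invariant of the surface itself.

Several ingredients come from earlier work. The examples for Theorem 2 are of the kind built in [Br1]. The fact that canonical surfaces of a given genus form finitely many twist families is due to Stoimenow [St] and Brittenham [Br2]. The use of waves in §3 follows a standard pattern (see [Ko]). The strategy of §5, in which long Dehn fillings preserve the JSJ decomposition and create short geodesics, also underlies a recent algorithm for recognizing Dehn fillings, which is summarized in [BD]; see [Ha] for hyperbolic manifolds. We must restrict the filling slopes and keep track of a meridian, so we give a direct proof.

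## §1 Building canonical surfaces

Let $F$ be a Seifert surface for $K$. Throughout, $V=F\times I$ is a regular neighborhood of $F$ with $K$ in its boundary, and $M$ is the closure of $S^3\setminus V$. The knot cuts $\Sigma=\partial V$ into two copies $R_+$ and $R_-$ of $F$. We write $F^{(n)}$ for the $n$-fold stabilization of $F$.

The exterior of $F^{(n)}$ is $M$ with $2n$ one-handles attached. If $F^{(n)}$ is canonical, then $M$ is obtained by cutting a handlebody along disks, so $F$ is free. This proves one direction of Theorem 1.

A properly embedded surface $G\subset V$ with $\partial G=K$ is a *Heegaard surface for $V$* if it cuts $V$ into pieces $W_+$ and $W_-$, where $W_\pm$ is obtained from a collar of $R_\pm$ by attaching one-handles to its inner side. We use two known results.

**(A)** Any two Heegaard splittings of $S^3$ of the same genus are isotopic [Wa].

**(B)** Every Heegaard surface for $V=F\times I$ is isotopic to $F^{(n)}$ for some $n\ge0$. For closed surfaces this is the theorem of Scharlemann and Thompson [ST]. For surfaces with boundary, see [Mo, Theorem 3.23].

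Now let $F$ be free. A disk is canonical, so assume that $F$ has positive genus. Since $\Sigma$ is a Heegaard surface of $S^3$, by (A) we may assume that
$$V=P\times[-1,1]\subset S^2\times[-1,1]\subset S^3,$$
where $P$ is a connected planar surface in the projection sphere $S^2$. This product structure is unrelated to $F\times I$, and $K$ may be a very complicated curve on its boundary.

Isotope $K$ in $\Sigma$ so that it meets every annulus of $\partial P\times[-1,1]$, and meets these annuli only in vertical segments. The rest of $K$ is $(a\times\{1\})\cup(b\times\{-1\})$, where $a$ and $b$ are systems of arcs in $P$ with the same endpoints.

We may assume that $a$ cuts $P$ into disks. For suppose that a region of $P\setminus a$ has two boundary circles. Push a finger of $a$ from one circle to a point of $\partial P$ on the other, and on across the annulus there. This lowers the number of boundary circles of the region, and only adds a trivial arc to $b$. In the same way we arrange that $b$ cuts $P$ into disks.

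Finally, make $a$ and $b$ transverse, with distinct directions at their common endpoints. The graph $a\cup b\cup\partial P$ is connected, so its regions are disks. The closed curve $a\cup b$, with $a$ passing over $b$, is a diagram $D$ of $K$.

Let $U\times\{1\}$ and $U'\times\{-1\}$ be the parts of $R_+$ in the top and bottom of $V$. The subsurfaces $U,U'\subset P$ have frontiers $a$ and $b$, and they meet $\partial P$ in the same intervals. Color black the regions which lie in exactly one of $U$ and $U'$. Put
$$W_+=(U\times[0,1])\cup(U'\times[-1,0]),$$
and let $W_-$ be the closure of $V\setminus W_+$. Then $W_\pm\cap\Sigma=R_\pm$, and the common frontier of $W_+$ and $W_-$ is
$$G=(a\times[0,1])\ \cup\ (b\times[-1,0])\ \cup\ (\text{black regions}\times\{0\}).$$

**Lemma 1.** *$G$ is the surface built from $D$ by Seifert's algorithm.*

*Proof.* Every edge of $D$ borders exactly one black region. At a crossing, the two black quadrants are opposite. One lies in $U\setminus U'$ and the other in $U'\setminus U$, so they belong to different regions. Thus each black region has closure an embedded disk.

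Add to such a disk the vertical rectangles above its $a$-edges and below its $b$-edges. The result is again a disk. These disks make up $G$, and they meet in pairs along the segments $\{x\}\times[-1,1]$ over the crossings $x$. So $G$ is an embedded surface with boundary $K$, namely the black checkerboard surface of $D$.

Since $G$ separates $V$, it is orientable. Orient $K$ as its boundary. The boundary of each black region is then coherently oriented, so these boundaries are the Seifert circles of $D$, and the black regions are Seifert disks for them. ∎

**Lemma 2.** *$G$ is a Heegaard surface for $V$.*

*Proof.* The manifold $W_+$ is obtained by gluing $U\times[0,1]$ to $U'\times[-1,0]$ along the components of $U\cap U'$, which are disks.

We claim that no component meets $\partial P$ in two different intervals $J_1$ and $J_2$. If one does, join them by an arc $\delta$ in that component. Then $\delta\times[-1,1]$ is a disk in $V$ with boundary in $R_+$. Its boundary crosses the proper arc $J_1\times\{0\}$ of $R_+$ exactly once, and so is essential in $R_+$. But $R_+$ is incompressible in $V=F\times I$, a contradiction.

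The components which do meet $\partial P$ are therefore collars of the intervals of $U\cap\partial P$. Gluing along just these components produces $R_+\times I$. Gluing along each remaining component attaches a one-handle to its inner side. The same argument applies to $W_-$, using the complements of $U$ and $U'$. ∎

By Lemma 2 and (B), $G$ is isotopic to some $F^{(n)}$. By Lemma 1, it is canonical. This proves Theorem 1, and the Corollary follows at once.

## §2 Many stabilizations are needed: preliminaries

We start with the standard description of canonical surfaces by plane graphs.

**Lemma 3.** *A Seifert surface of genus $g\ge1$ is canonical if and only if, up to isotopy, it is obtained from a connected graph $\Gamma\subset S^2$ with at most $6g-3$ edges by replacing each vertex with a flat disk and each edge with a band carrying some number of half-twists.*

*Proof.* A canonical surface is isotopic to one whose Seifert disks are disjoint in the projection sphere [Hi], [Aa]. This surface has the stated form, with one half-twist on each band. Remove the vertices of valence one, and merge the bands across vertices of valence two. All valences are now at least three and the Euler characteristic is $1-2g$, so there are at most $6g-3$ edges.

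Conversely, given such a surface, put two cancelling half-twists in each untwisted band. We get an orientable checkerboard surface whose black regions are disks. It is canonical, as in Lemma 1. ∎

Let $F$ be a free Seifert surface of positive genus. The surface $\Sigma$ is the double of $F$. Let $\iota$ be the reflection of $\Sigma$ which fixes $K$ and exchanges $R_+$ with $R_-$.

Call the components of the preimage of $K$ in the universal cover $\widetilde\Sigma$ *walls*. They correspond to the edges of the dual tree. So any two walls $\ell,\ell'$ are joined by a unique shortest *chain* $\ell=\ell_0,\ell_1,\dots,\ell_r=\ell'$, in which consecutive walls bound a common complementary region.

Let $\iota_\ell$ be the lift of $\iota$ which fixes $\ell$ pointwise. For $0<j<r$, we say that the chain *turns* at $\ell_j$ if
$$\iota_{\ell_j}(\ell_{j-1})\ne\ell_{j+1}.$$
Write $\tau(\ell,\ell')$ for the number of turns.

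The chain from $\ell$ to $\ell''$ consists of an initial segment of the chain from $\ell$ to $\ell'$, followed by a final segment of the chain from $\ell'$ to $\ell''$. Only the two walls at the junction can be new turns, so
$$\tau(\ell,\ell'')\le\tau(\ell,\ell')+\tau(\ell',\ell'')+2.\tag{1}$$

Let $w\in\pi_1(\Sigma)$ be nontrivial. If $w$ has an axis in the dual tree, let $t(w)$ be the number of turns in one period of the axis. Otherwise put $t(w)=0$. In a hyperbolic metric making $K$ geodesic, the axis is the chain of walls crossed by a lift of the geodesic representing $w$. For any wall $\ell$, the chain from $\ell$ to $w^k\ell$ follows the axis for $k$ periods, up to a bounded error. Hence
$$\tau(\ell,w^k\ell)\ge k\,t(w)-O(1).\tag{2}$$
Our invariant is
$$\theta(F)=\min\{\,t(w): 1\ne w\in\ker(\pi_1\Sigma\to\pi_1M)\,\}.$$

It is designed to ignore the twisting of bands. Let $\alpha$ be a path in $F$ with endpoints on $K$, and let $\alpha_\pm$ be its copies in $R_\pm$. A *zigzag* along $\alpha$ is a finite path of the form $\alpha_+\bar\alpha_-\alpha_+\bar\alpha_-\cdots$ or $\alpha_-\bar\alpha_+\alpha_-\bar\alpha_+\cdots$, where a bar reverses direction.

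If a lift of a zigzag runs from $\ell$ to $\ell'$, then $\tau(\ell,\ell')=0$. Indeed, if $\alpha$ is homotopic rel endpoints into $K$, then $\ell=\ell'$. Otherwise the walls at the ends of the successive segments form a chain. Each segment is the mirror image of the previous one, so this chain never turns.

**Proposition 1.** *If a stabilization of $F$ is canonical and has genus $g$, then $\theta(F)\le24g-12$.*

*Proof.* Call this stabilization $G$, and write $\Sigma'$ and $M'$ for the surface and exterior associated with it. We have $G=F\natural T$, where $T$ is a stabilized disk. Correspondingly, $M'$ is the union of $M$ and a handlebody $H$ along a disk.

Collapsing $H$ to a point gives a map $\rho:M'\to M$. Its restriction $\Sigma'\to\Sigma$ is the double of the map $G\to F$ which collapses $T$ to a point of $\partial F$. So $\rho$ takes zigzags to zigzags, and paths in the knot to paths in the knot.

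It also maps the kernel of $\pi_1\Sigma'\to\pi_1M'$ into the kernel of $\pi_1\Sigma\to\pi_1M$. This map of kernels is nontrivial, because $M$ has an essential disk disjoint from $H$.

Present $G$ by a graph $\Gamma$ as in Lemma 3. The faces of $\Gamma$ give disks which cut $M'$ into two balls, so their boundaries normally generate the first kernel. Hence the boundary of some face is mapped by $\rho$ to a nontrivial element $w$ of the second kernel.

This face boundary passes along bands $m\le12g-6$ times in all. Near a vertex of $\Gamma$ it follows the knot. Along a band it crosses an annulus of $\Sigma'$, whose core is the double of the cocore $\alpha$ of the band. Any such crossing is homotopic rel endpoints to a zigzag along $\alpha$ followed by a path in the knot.

Thus $w$ is a product of $m$ zigzags and $m$ paths in $K$. By (1), for a suitable wall $\ell$ we have $\tau(\ell,w^k\ell)\le2mk$ for all $k\ge1$. By (2), $t(w)\le2m\le24g-12$. ∎

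## §3 Many stabilizations are needed: proofs

Let $\Pi$ be the quotient of $\mathbb R^2$ by the group generated by the rotations through $\pi$ about integer points. It is a sphere made of two flat squares, the images of $[0,1]\times[0,1]$ and $[1,2]\times[0,1]$. The squares share four corners and four sides, which we call top, bottom, left and right.

Identify $\Pi$ with the boundary of a ball $B\subset S^3$, so that the four sides form its intersection with the projection sphere $S^2$. Attach two thin one-handles to $B$, with cores in $S^2$. One runs beside the top side and joins its two ends, and the other does the same for the bottom side. The result is a standard genus two handlebody $V$.

Its boundary $\Sigma$ meets $S^2$ in three curves: $c_1$ through the top side, $c_2$ through the bottom side, and $c_3$ through the left and right sides. Put $c=c_1\cup c_2\cup c_3$. These curves bound disks which cut $M$ into two balls. They cut $\Sigma$ into two pairs of pants, one for each square. Write $\Pi_0$ for the four-holed sphere $\Sigma\cap\Pi$.

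A basis $u,v$ of $\mathbb Z^2$ determines a *grid*, made of the lines through integer points in the directions $u$ and $v$. Its image in $\Pi$ is a quadrilateral whose vertices are the corners, in the order $0,u,u+v,v$.

Begin with $u=(0,1)$ and $v=(1,1)$. The handles then join opposite vertices of the quadrilateral. Span it by a disk in $B$, and attach a band along each handle, twisted so that the result is orientable. We get a once-punctured torus $F_0$ with $V=F_0\times I$, where $B$ is the product of the disk with $I$.

Consider the matrix
$$A=\begin{pmatrix}1&2\\2&5\end{pmatrix}=\begin{pmatrix}1&0\\2&1\end{pmatrix}\begin{pmatrix}1&2\\0&1\end{pmatrix}.$$
Up to isotopy fixing the corners, each factor acts on $\Pi$ as a Dehn twist about a curve enclosing two adjacent corners. Extend these twists to $V$ by twisting along disks in $B$, and let $\varphi$ be their composition. Put $F_N=\varphi^N(F_0)$ and $K_N=\partial F_N$.

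The surface $F_N$ has regular neighborhood $V$, so it is free. Each application of $\varphi$ inserts a concentric shell, in which one pair of adjacent bands, and then another, receives a full twist. This adds $24$ crossings to a diagram. Therefore
$$g_c(K_N)\le12N+O(1).\tag{3}$$

Fix $N\ge1$ and write $K=K_N$. After an isotopy in $\Sigma$, the part of $K$ in $\Pi_0$ is the image of the grid for
$$u=(u_1,u_2)=A^N(0,1),\qquad v=(v_1,v_2)=A^N(1,1).$$
For $N=1$ these vectors are $(2,5)$ and $(3,7)$. By induction,
$$u_i<v_i<2u_i,\qquad u_2>2u_1,\qquad v_2>2v_1,\qquad u_1+v_1\ge5^N.\tag{4}$$

**Lemma 4.** *After an isotopy in the handles, $K$ and $c$ form no bigon.*

*Proof.* Make them intersect minimally in the two annuli $\Sigma\setminus\Pi_0$. A bigon then cannot lie in an annulus, so some piece of it, cut off by $\partial\Pi_0$, lies in $\Pi_0$.

No arc of $K$ or $c$ in $\Pi_0$ or in an annulus is boundary parallel. So this piece has one side on $K$ and one on $c$, and at each end these sides either meet or are joined by an arc of $\partial\Pi_0$. Lift the piece to $\mathbb R^2$, and extend the sides to integer points where necessary. We obtain two lines of different slopes with two points in common, which is impossible. ∎

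We may therefore choose a hyperbolic metric on $\Sigma$ in which $K$ and $c$ are geodesic.

**Lemma 5.** *In each pair of pants, any two boundary curves are joined by a family of at least $5^N-2$ consecutive parallel arcs of $K$. The chain of walls met by a path across the family turns at every arc except the first and last.*

*Proof.* The grid looks the same in both unit squares, and by (4) its lines have slope greater than $2$. In either square, let $\sigma$ be the interior of one of the following segments.

- The left edge. Grid lines meeting it run to the top, joining $c_3$ to $c_1$.
- The right edge. Grid lines meeting it run to the bottom, joining $c_3$ to $c_2$.
- The left half of the bottom edge. Grid lines meeting it run to the top, joining $c_2$ to $c_1$.

In each case the arcs which meet $\sigma$ are consecutive and parallel.

The grid lines in direction $u$ are given by $u_2x-u_1y\in\mathbb Z$, so at least $u_1-1$ of them meet $\sigma$. Likewise at least $v_1-1$ lines in direction $v$ do. This gives at least $5^N-2$ arcs.

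The horizontal and vertical directions are those of $v_2u-u_2v$ and $v_1u-u_1v$. By (4), the slope of $\sigma$ in the coordinates $(u,v)$ has absolute value strictly between $1/2$ and $2$. So $\sigma$ never crosses three parallel grid lines without crossing a line of the other direction in between.

Suppose now that $\sigma$ crosses two adjacent parallelograms of the grid, passing between them at an arc of the family. These lift to two disks in $\widetilde\Sigma$, which meet along a wall $\ell$ and are exchanged by $\iota_\ell$. The four sides of either disk lie on four distinct walls, since the universal cover of $F_N$ is a thickened four-valent tree with these disks as vertices.

If the chain does not turn at $\ell$, then the side through which $\sigma$ enters the first parallelogram is the mirror image of the side through which it leaves the second. There are two ways this could happen. Both sides might be opposite to the common side, which we have just excluded. Or both might lie on a single grid line, which the straight segment $\sigma$ cannot cross twice. So the chain turns at $\ell$. ∎

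**Proposition 2.** $\theta(F_N)\ge5^N-4$.

*Proof.* Let $w$ be a closed geodesic in $\Sigma$ which is null-homotopic in $M$. By Lemma 5, it suffices to show that $w$ crosses all the arcs of one family, consecutively. This is clear if $w$ is a power of some $c_j$.

Suppose that $w$ crosses $c$. Its crossings describe a null-homotopic closed edge path in the graph dual to the three disks, and this path must backtrack. So $w$ contains an arc $\omega$, in one of the pairs of pants $Q$, with both ends on the same curve $c_j$. Being geodesic, $\omega$ is not homotopic rel endpoints into $c_j$.

Take an arc of the family which joins the other two boundary curves of $Q$. Cutting $Q$ along it leaves an annulus with $c_j$ as one boundary curve, so $\omega$ must cross this arc.

If instead $w$ lies in the interior of a pair of pants $Q$, then it is not peripheral. For the same reason it crosses an arc of each family in $Q$. In this case put $\omega=w$.

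In the universal cover of $Q$, the family lifts to a strip of parallel arcs joining two boundary geodesics. A lift of $\omega$ which crosses one of these arcs misses both boundary geodesics, crosses no arc twice, and does not end in the strip. So it crosses all of the arcs in order. ∎

*Proof of Theorem 2.* The boundary of a compressing disk for $F_N$ would be a nontrivial element of the kernel with $t=0$. By Proposition 2 there is no such element, so $F_N$ is incompressible. If a canonical stabilization of $F_N$ has genus $g$, then Propositions 1 and 2 give
$$24g-12\ge5^N-4,$$
so $g>5^N/24$. Together with (3), this proves the theorem. ∎

## §4 Stably inequivalent free surfaces

Let $F$ be a Seifert surface, and let $\gamma\subset M$ be a proper arc with both ends on $R_+$. Adding a tube to $F$ along $\gamma$ changes $M$ in two ways. A neighborhood of $\gamma$ is removed, and a one-handle, the inside of the tube, is attached to $R_-$. By excision, the group $H_1(M,R_+)$ is replaced by
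$$\bigl(H_1(M,R_+)/\langle[\gamma]\rangle\bigr)\oplus\mathbb Z.\tag{5}$$

For a trivial handle we have $[\gamma]=0$. So the torsion subgroup of $H_1(M,R_+)$ is unchanged by stabilization. This subgroup does not depend on the orientation of $F$, since $H_1(M,R_\pm)$ are presented by a Seifert matrix and its transpose.

*Proof of Theorem 3.* Let $F$ be free, of genus $g_f(K)$. The exterior of $F^{(1)}$ is $M'=M\natural H$, where $H$ is a genus two handlebody, and
$$H_1(M',R'_+)=H_1(M,R_+)\oplus\mathbb Z.$$
The last summand is carried by $H$. It is generated by a curve $y\subset R'_-\cap\partial H$ which runs once through the inside of the trivial tube.

The curve $y$ is nonseparating. So there is an embedded arc in $\partial H\cap\partial M'$ which has both ends in $R'_+$ and crosses $y$ once. Its class lies in the summand $\mathbb Z$, and a Dehn twist along $y$ changes this class by a generator. For each $k\ge1$, repeated twisting and pushing into $M'$ therefore gives a boundary parallel arc $\gamma_k$ of class $(0,k)$.

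Let $G_k$ be $F^{(1)}$ with a tube added along $\gamma_k$. It has genus $g_f(K)+2$. Removing a boundary parallel arc from a handlebody leaves a handlebody, so $G_k$ is free. By (5), its torsion group is
$$\operatorname{Tors}H_1(M,R_+)\oplus\mathbb Z/k.$$
These groups have distinct orders, so no two of the $G_k$ have a common stabilization. ∎

## §5 The canonical genus is computable

In this section two knots are equivalent if a homeomorphism of $S^3$ takes one to the other. Let $C=C_1\cup\dots\cup C_k$ be a trivial link disjoint from a knot $K$. For $n\in\mathbb Z^k$, let $K(n)$ be the knot obtained from $K$ by $1/n_i$ surgery on each $C_i$.

**Proposition 3.** *There is an algorithm which, given $K\cup C$ and a knot $J$, decides whether $J$ is equivalent to some $K(n)$.*

*Proof of Theorem 4.* For $g\ge1$, list the connected plane graphs with at most $6g-3$ edges. Give each band zero or one half-twist, in all the ways which produce an orientable genus $g$ surface bounded by a knot $K$. Put a small circle around each band, forming a trivial link $C$.

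By Lemma 3, the knots with a canonical surface of genus $g$ are exactly the knots $K(n)$ arising from this finite list. Given $J$, first test whether it is trivial. If not, apply Proposition 3 for $g=1,2,\dots$. The first value which succeeds is $g_c(J)$. ∎

The proof of Proposition 3 uses the following known results.

**(C)** One can decide whether two knots are equivalent, and whether a link is split, finding a splitting sphere if it is. One can construct the JSJ decomposition of the exterior of a nonsplit link, with the fibrations of its Seifert pieces. For its hyperbolic pieces, one can compute the cusp shapes and a positive lower bound for the lengths of closed geodesics. See [JT], [Ma], [Ku], [HW] and the survey [La].

**(D)** Fill some cusps of a finite volume hyperbolic 3-manifold along slopes of normalized lengths $L_i$, and put $L^{-2}=\sum L_i^{-2}$. If $L\ge7.823$, then the result is hyperbolic. The cores of the filling are isotopic to geodesics of total length less than $2\pi/(L^2-28.78)$. See [HK] and [FPS, Theorem 5.17 and Corollary 6.13].

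*Proof of Proposition 3.* We induct on $k$. The case $k=0$ is part of (C). For $k\ge1$, it is enough to do one of two things:

- find a component of $C$ whose deletion does not change the set of knots $K(n)$; or
- compute a number $n_0$ such that $K(n)$ is not equivalent to $J$ whenever all $|n_i|>n_0$.

In the second case, the remaining possibilities are covered by fixing one $n_i$ with $|n_i|\le n_0$. After that surgery the other components still form a trivial link, with the same longitudes. So we have finitely many problems with $k-1$ circles.

Let $X$ be the exterior of $K\cup C$. Let $T_i=\partial N(C_i)$, with meridian $\mu_i$ and longitude $\lambda_i$.

*Step 1: deleting components.* If $X$ is reducible, some components of $C$ are split from $K$, and they can be deleted. If $X=T^2\times I$, then $K\cup C$ is the Hopf link and $C$ can be deleted. So assume neither holds, and construct the JSJ decomposition of $X$.

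Suppose that a Seifert piece contains both $T_i$ and $T_j$. A vertical annulus joins them. Its boundary curves are homologous in the exterior of the trivial link $C_i\cup C_j$, where they represent multiples of the independent classes $\mu_i$ and $\mu_j$. So both curves are longitudes. Twisting along the annulus transfers the surgery on $C_j$ to $C_i$, and $C_j$ can be deleted.

Suppose next that a Seifert piece contains $T_i$ and $\partial N(K)$, and that its fibers on them are $\lambda_i$ and the meridian of $K$. Twisting along a vertical annulus shows that $K(n)$ does not depend on $n_i$, so $C_i$ can be deleted.

From now on we assume that none of these situations occurs.

*Step 2: filling the pieces.* The sphere $S^3$ contains no Klein bottle and no nonseparating torus. So each Seifert piece has a planar base, with $b$ boundary circles and $d$ cone points, where $b+d\ge3$. Any Seifert submanifold of $S^3$ with such a base and with nonempty boundary has a unique fibration up to isotopy, since the disk with two cone points of order two does not occur.

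Every piece $Y$ has a boundary torus other than the $T_i$. Write $Y(n)$ for the filled piece. If $Y$ contains some $T_i$, there are three possibilities.

(i) *$Y$ is hyperbolic.* By (D), once the $|n_i|$ are large, $Y(n)$ is hyperbolic and contains a geodesic shorter than any prescribed length.

(ii) *$Y$ is Seifert fibered, with fiber $p\mu_i+q\lambda_i$ and $p\ne0$.* For large $|n_i|$, the fibration extends over $Y(n)$ with a new singular fiber of order $|pn_i-q|$. The number $b+d$ is unchanged.

(iii) *$Y$ is Seifert fibered, with fiber $\lambda_i$.* The fibration extends over $Y(n)$ with no new singular fiber, and $b$ drops by one.

In case (iii) we cannot have $(b,d)=(2,1)$. Otherwise $Y\cup N(C_i)$ would be a solid torus, in which $C_i$ is a $(p,q)$-cable with $p\ge2$. A nearby fiber would link $C_i$ exactly $pq\ne0$ times, and so could not be $\lambda_i$.

So in case (iii), either $Y(n)$ still has $b+d\ge3$, or $(b,d)=(3,0)$. In the latter case we call $Y$ *collapsing*. Then $Y(n)=T^2\times I$, and the identification of its two ends differs from the one at $n=0$ by $\pm n_i$ Dehn twists along the fiber.

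Consider a maximal string of adjacent collapsing pieces, and number their surgery parameters $n_1,\dots,n_r$ in order. Using the product structures at $n=0$, regard their fibers $f_1,\dots,f_r$ as slopes on one torus. Consecutive fibers are distinct, by minimality of the JSJ decomposition.

Take slopes $s\ne f_1$ and $s'\ne f_r$ at the two ends of the string. The $j$-th piece acts on homology by $x\mapsto x\pm n_j\langle x,f_j\rangle f_j$, where $\langle\,,\rangle$ is the intersection pairing. After filling, the intersection number of $s$ and $s'$ is thus a polynomial of degree at most one in each $n_j$. Its coefficient of $n_1\cdots n_r$ is
$$\pm\langle s,f_1\rangle\langle f_1,f_2\rangle\cdots\langle f_r,s'\rangle\ne0.\tag{6}$$
So its absolute value exceeds any prescribed bound once all the $|n_j|$ are large.

In particular, the fibers of two Seifert pieces separated by such a string do not match for large $|n_j|$. It follows that, when all $|n_i|$ are large, the non-collapsing pieces $Y(n)$ form the JSJ decomposition of the exterior of $K(n)$, and $K(n)$ is nontrivial. In each of these statements, the required size of the $|n_i|$ can be computed.

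*Step 3: comparing with $J$.* If $J$ is trivial, we are done by Step 2. For a nontrivial knot, each side of a JSJ torus, or of the boundary torus of the exterior, *marks* finitely many slopes on that torus:

- A Seifert piece marks its fiber.
- A hyperbolic piece marks the two shortest slopes on the cusp, together with any of the same length as one of these.
- The neighborhood of the knot marks the meridian.

The marks depend only on the knot. By (C), we can compute an upper bound $\beta$ for all of the following numbers associated with $J$:

(a) the reciprocals of the lengths of closed geodesics in hyperbolic pieces;

(b) the orders of singular fibers in Seifert pieces;

(c) the geometric intersection numbers of slopes marked from opposite sides of a torus;

(d) the absolute values of the Euler numbers of the closed manifolds obtained from a Seifert piece by filling each boundary torus along a slope which is marked from the other side and is not the fiber.

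We show that one of the corresponding numbers for $K(n)$ exceeds $\beta$ when all $|n_i|$ are larger than a computable $n_0$.

If case (i) or case (ii) occurs for some $T_i$, this follows from Step 2, using (a) or (b). So suppose that every $T_i$ falls under case (iii). Then no hyperbolic piece is filled, and the slopes marked by the non-collapsing pieces do not depend on $n$.

If there is a collapsing piece, take a maximal string containing it. At each end there is a marked slope different from the adjacent fiber $f_1$ or $f_r$. At a Seifert piece this holds by minimality of the decomposition. At a hyperbolic piece it holds because at least two slopes are marked. At $N(K)$ it holds by Step 1. By (6), a number of type (c) exceeds $\beta$ when the $|n_i|$ are large.

If there is no collapsing piece, let $Y$ be the piece containing $T_1$. For the same three reasons, each of its other boundary tori has a slope, marked from the other side, which is not the fiber. Fill $Y(n)$ along these fixed slopes. The Euler number of the result is $e_0\pm n_1$, for a computable rational number $e_0$. So a number of type (d) exceeds $\beta$ when $|n_1|$ is large.

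This produces $n_0$ and completes the induction. ∎

## §6 Concluding remarks

The argument of §1 applies to connected Seifert surfaces for links, once each component is made to cross $\partial P\times[-1,1]$.

Proposition 3 does not need the circles $C_i$ to have linking number zero with $K$. The diagrams with at most a given number of twist regions also fall into finitely many families $K(n)$. So the least number of twist regions in a diagram of a knot is computable as well.

We have not found an algorithm for the free genus, and we have not estimated the running time of the algorithm in Theorem 4. It would also be interesting to have an algorithm which decides whether a given free Seifert surface is canonical, since it would compute the least number of stabilizations in Theorem 1. Finally, Theorem 2 leaves open one special case of Brittenham's second question: when $g_f(K)=g_c(K)$, must every free Seifert surface of that genus be canonical?
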